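\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\refpp}[1]{(\ref{#1})}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\title{Diagonal lattices and the classification\\ of all integral $EE_8$ pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ and $N$ be copies of $EE_8=\sqrt2E_8$ whose sum is an integral lattice.
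Griess and Lam realized the rootless pairs $(M,N)$ as pairs of diagonals in
$E_8\perp E_8$ and matched them with the rootless conjugacy classes of $O(E_8)$.
We remove the rootless hypothesis. We show that a pair has such a diagonal model
if and only if $M$ and $N$ are direct summands of $M+N$, and that these pairs
correspond bijectively to all $112$ conjugacy classes of $O(E_8)$. We then
determine the pairs which have no such model. Altogether there are $154$ isometry
classes of ordered pairs and $146$ of unordered pairs.
\end{abstract}

\tableofcontents

\section{Introduction}

All lattices in this paper are positive definite and have rational inner products.
A \emph{root} is a vector of norm $2$, and $EE_8$ stands for $\sqrt2E_8$.

Here are the objects to be classified and the construction which will produce them.

\begin{nota}\label{setup}
An \emph{integral pair} is an ordered pair $(M,N)$ of lattices $M\cong N\cong EE_8$
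in a Euclidean space such that $L:=M+N$ is integral. Two pairs are \emph{isometric}
if some isometry $M+N\to M'+N'$ takes $M$ to $M'$ and $N$ to $N'$.

Let $E$ and $F$ be copies of $E_8$ which span the same rational space $V$, and let
$h\in O(V)$ satisfy $(1+h)E\le F$. Then the lattices
\[
M:=\{(x,hx)\mid x\in E\},\qquad N:=\{(y,y)\mid y\in F\}
\]
form an integral pair in $V\perp V$, denoted $P(E,F,h)$. An \emph{SDC pair} is a
pair isometric to $P(E_8,E_8,h)$ for some $h\in O(E_8)$.
\end{nota}

The case $E=F$ is the ``sum of diagonal copies'' of Griess and Lam \cite{GLsdc};
see also \cite{Lewis}. In that case $(x,y)\mapsto(h^{-1}y,x)$ interchanges $M$ and
$N$, so their order does not matter. At the end of \cite[Section 2]{GLsdc}, Griess
and Lam ask which pairs of lattices admit a diagonal model. Our first theorem
answers this for $EE_8$.

\begin{thm}\label{main1}
An integral pair $(M,N)$ is an SDC pair if and only if $M$ and $N$ are direct
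summands of the abelian group $M+N$.
\end{thm}

\begin{thm}\label{main2}
The map $h\mapsto P(E_8,E_8,h)$ induces a bijection from the set of all $112$
conjugacy classes of $O(E_8)$ to the set of isometry classes of integral pairs in
which $M$ and $N$ are direct summands of $M+N$.
\end{thm}

The remaining pairs are obtained by allowing $E\ne F$.

\begin{thm}\label{main3}
There are exactly $154$ isometry classes of integral pairs, and exactly $146$ if
$(M,N)$ is identified with $(N,M)$. The latter are represented by the pairs
$P(E,F,h)$ of Table 1 in Section \ref{final}.
\end{thm}

The closest earlier results are those of Griess and Lam. In \cite{GLdih} they
found the eleven pairs with $M\ne N$ for which $L$ is rootless and the associated
dihedral group $\la t_M,t_N\ra$ has order at most $12$. They left the general
integral case open, expecting it to be lengthy by their methods. In
\cite[Theorems 1.3 and 1.4]{GLsdc} they showed, by comparing two lists, that these
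pairs are SDC pairs and correspond to the classes of those $h\ne1$ for which
$(h-1)E_8$ is rootless. A rootless pair always satisfies the condition of
\refpp{main1}, so their bijection is a restriction of the one in \refpp{main2};
see \refpp{rootless}. Our proofs do not use the classification in \cite{GLdih},
and they assume no bound on the dihedral group. The possible orders of that group
are a consequence \refpp{orders}.

To prove \refpp{main1}, we embed $L$ in an even unimodular lattice of rank $16$.
If $M$ and $N$ are direct summands there, we are done. If not, the relative
position of $M$ and $N$ is described by a symmetric integer matrix with
eigenvalues in $[-2,2]$. The same matrices lead to \refpp{main3}. Such matrices
were classified by McKee and Smyth \cite{MS}; the few which we need are derived
directly. We also use gluing theory \cite{CS,Nikulin}, Kneser's neighboring
lattices \cite{Kneser} and Carter's description of the classes of a Weyl group
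\cite{Carter}.

\bigskip

{\bf Conventions.} Maps act on the left. ``Direct summand'' refers to abelian
groups, not to orthogonal sums. We write $J^*$ for the dual of a lattice $J$,
$\ann_U(J)$ for its annihilator in $U$, and $t_J$ for the isometry which is $-1$ on
$J$ and $1$ on $J^\perp$. The lattice with diagonal Gram matrix $(n_1,\dots,n_r)$
is $\la n_1,\dots,n_r\ra$. Standard facts on root lattices and codes are in
\cite{CS}, and those on rational and $p$-adic forms are in \cite{OM}.

\section{About integral pairs}

We first replace a pair by a linear map between two copies of $E_8$.

\begin{nota}\label{triple}
Given an integral pair $(M,N)$, set $E:=\frac1{\sqrt2}M$, $F:=\frac1{\sqrt2}N$ and
$V:=\QQ E$. Let $a:V\to\QQ F$ be twice the orthogonal projection. For $x\in E$ and
$y\in F$ we have $(ax,y)=2(x,y)\in\ZZ$, so $aE\le F$. The adjoint $a^*$ is twice
the projection to $V$, and $a^*F\le E$. We call $(E,F,a)$ the \emph{triple} of the
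pair. Define
\[
B:=a^*a-2,\qquad W:=\QQ E\cap\QQ F,\qquad X:=E\cap W,\qquad Y:=F\cap W .
\]
\end{nota}

\begin{lem}\label{basic}
(i) $B$ is self-adjoint, $BE\le E$, and $(Bx,x)$ is even for $x\in E$. The
eigenvalues of $B$ lie in $[-2,2]$. Moreover $W=\ker(B-2)$, and $a$, $a^*$ act as
$2$ on $W$.

(ii) Pairs with triples $(E,F,a)$ and $(E',F',a')$ are isometric if and only if
there are isometries $\phi:E\to E'$ and $\psi:F\to F'$ with $\psi a=a'\phi$.

(iii) Every homomorphism of operator norm at most $2$ between two copies of $E_8$
comes from an integral pair.

(iv) The triple of $P(E,F,h)$ may be identified with $(E,F,1+h)$. Then
$B=h+h^{-1}$ and $W=\ker(h-1)$.
\end{lem}

\begin{proof}
For (i), use $(Bx,x)=(ax,ax)-2(x,x)$ and the fact that an orthogonal projection
shortens every vector which it does not fix. For (ii) and (iii), observe that $L$
is the quotient by the radical of $E\oplus F$, equipped with the norm
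$2(x,x)+2(y,y)+2(ax,y)$. This form is positive semidefinite whenever $a$ has
operator norm at most $2$. For (iv), the inner product of the vectors $(x,hx)$ and
$(y,y)$ of $V\perp V$ equals that of $(1+h)x$ and $y$.
\end{proof}

\begin{de}\label{defect}
By \refpp{basic}(i), $2Y\le X$ and $2X\le Y$. The \emph{defect} of the pair is
$(i,j)$, where
\[
2^i=|Y:X\cap Y|,\qquad 2^j=|X:X\cap Y|.
\]
\end{de}

Since $(E+F)\cap V=E+Y$, we have $2^i=|E+Y:E|=|L\cap\QQ M:M|$. Likewise
$2^j=|L\cap\QQ N:N|$. Thus the condition in \refpp{main1} says that the defect is
$(0,0)$, that is, $X=Y$. Interchanging $M$ and $N$ interchanges $i$ and $j$.

\begin{lem}\label{normal}
Suppose that $B=h+h^{-1}$ for some $h\in O(V)$. Then we may identify $\QQ F$ with
$V$, by an isometry which fixes $W$ pointwise, so that $a=1+h$. The pair is then
isometric to $P(E,F,h)$.
\end{lem}

\begin{proof}
Since $a^*a=(1+h)^*(1+h)$, the rule $ax\mapsto(1+h)x$ defines an isometry from $aV$
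into $V$. It fixes $W=\ker(h-1)$ pointwise. By Witt's theorem it extends to an
isometry $\QQ F\to V$.
\end{proof}

\section{About unimodular overlattices}

In this section we express the SDC property by an embedding in rank $16$. We shall
use the fact that the maximal even lattices in a rational quadratic space form a
single genus \cite[91:2]{OM}. In particular, every even lattice in
$\QQ(E_8\perp E_8)$ lies in an even unimodular lattice of rank $16$.

\begin{lem}\label{criterion}
If $M\cong N\cong EE_8$ are direct summands of an even unimodular lattice $U$ of
rank $16$, then $(M,N)$ is an SDC pair.
\end{lem}

\begin{proof}
Let $K:=\ann_U(M)$. The lattice $U$ is obtained from $M\perp K$ by gluing along an
isomorphism $M^*/M\to K^*/K$ which negates norms modulo $2$. Hence $K^*=\half K$,
and all norms in $K^*$ are integers. So $E':=\frac1{\sqrt2}K$ is even unimodular
of rank $8$, and the gluing is an isometry of quadratic spaces $E/2E\to E'/2E'$.
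As $O(E_8)$ maps onto $O^+(8,2)$, this lifts to an isometry $g:E\to E'$. Then
\[
U_\pm:=\{\tfrac1{\sqrt2}(x\pm gx)\mid x\in E\}
\]
are orthogonal copies of $E_8$ in $U$. Thus $U=U_+\perp U_-$, and $M$ is the graph
of an isometry $U_+\to U_-$.

The two summands are spanned by the two components of the root system of $U$, so
they do not depend on $M$. The same argument therefore shows that $N$ is the graph
of an isometry $U_+\to U_-$. Use the latter to identify $U_+$ with $U_-$.
\end{proof}

\begin{lem}\label{odd}
Let $(M,N)$ and $(M,N')$ be integral pairs such that $N\cap N'$ has odd index in
both $N$ and $N'$. If $(M,N')$ is an SDC pair, so is $(M,N)$.
\end{lem}

\begin{proof}
Embed $M+N'$ in $U'=E_8\perp E_8$ with $M$ and $N'$ as direct summands, and extend
the embedding rationally to $N$. Take an odd $m$ with $mN\le N'$. The lattice
$M+N+mU'$ is even and has the same $2$-adic completion as $U'$. Let
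$U\le\QQ U'$ be an even unimodular lattice containing it. Then $U$ also agrees
with $U'$ at $2$, so $U/M$ and $U/N$ have no $2$-torsion. They have no odd torsion
since $\det M=\det N=2^8$. Apply \refpp{criterion}.
\end{proof}

\begin{nota}\label{Vn}
By \refpp{basic}(i) and Kronecker's theorem, each eigenvalue of $B$ is
$\zeta+\zeta^{-1}$ for a root of unity $\zeta$. Hence $V$ is the orthogonal sum of
rational $B$-invariant subspaces $V_n$, $n\ge1$, where $V_n$ belongs to the $\zeta$
of order $n$. We have $V_1=W$ and
\[
\chi(t):=\det(t^2-tB+1)=\prod_n\Phi_n(t)^{m_n},\qquad 2\dim V_n=m_n\varphi(n).
\]
Here $\Phi_n$ is the $n$th cyclotomic polynomial and $\varphi(n)$ is its degree.
\end{nota}

\begin{lem}\label{even}
Every $m_n$ is even. In particular, $\varphi(n)$ divides $\dim V_n$.
\end{lem}

\begin{proof}
We first recall the classical congruence for an even symmetric determinant. In a
basis of $E$, the form $((t^2-tB+1)x,y)$ has determinant $\chi$, and its matrix has
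the shape $T+T^{\top}$ with $T$ over $\ZZ[t]$. Put $S:=T^\top-T$. The adjugate of
$S$ is skew symmetric, so $8\det S=\tr(\adj(S)S)=-2\tr(\adj(S)T)$. Therefore
\[
\chi=\det(S+2T)\equiv\det S+2\tr(\adj(S)T)\equiv\det S=\mathrm{Pf}(S)^2\pmod 4 .
\]

Write $\chi=\prod_d(1-t^d)^{k_d}$ with $k_d\in\ZZ$, so that
$m_n=\sum_{n\mid d}k_d$. Suppose that some $k_d$ is odd. Then the product of the
$1-t^d$ with $k_d$ odd is congruent modulo $4$ to $g^2$, for some $g\in\ZZ[[t]]$.
The lowest nonconstant term of this product has coefficient $-1$. Now $g^2$ modulo
$4$ depends only on $g$ modulo $2$, so we may take the coefficients of $g$ in
$\{0,1\}$. Then $g^2$ is $1$ or begins with $1+2t^e$ for some $e\ge1$. This is a
contradiction.
\end{proof}

\begin{prop}\label{embed}
For every integral pair, $M+N$ embeds in an even unimodular lattice of rank $16$.
\end{prop}

\begin{proof}
Put $\mu:=2-B$ and let $V'$ be the sum of the $V_n$ with $n\ge2$. If $S$ is a sum
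of some of these $V_n$, let $S[\mu]$ be $S$ with the positive definite form
$(\mu x,y)$. The component of $x\in V$ orthogonal to $F$ is $x-\half ax$, which has
norm $\frac14(\mu x,x)$. Hence $\QQ(E+F)\cong\QQ F\perp V'[\mu]$.

We shall prove that $V'[\mu]\cong V'$. This embeds $\QQ(E+F)$ in
$\QQ(E_8\perp E_8)$. Doubling the form does not change the isometry type of the
latter space, so $L$ embeds in it too, and the proposition follows.

Call $S$ \emph{good at $p$} if $S[\mu]\cong S$ over $\QQ_p$. By Witt cancellation,
if two of $S$, $S'$, $S\perp S'$ are good at $p$, so is the third. We need three
further observations.

\smallskip
(a) \emph{If $S$ is good at all primes with at most one exception, then
$S[\mu]\cong S$ over $\QQ$.}
The determinant of $\mu$ on $V_n$ is $\Phi_n(1)^{m_n}$, a square by \refpp{even}.
So the two spaces have the same determinant modulo squares, and both are positive
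definite. Apply Hilbert reciprocity and the Hasse--Minkowski theorem.

\smallskip
(b) \emph{If $d>1$ is prime to $p$, then $S:=\sum_{k\ge0}V_{dp^k}$ is good at $p$.}
The characteristic polynomials of $B$ on $S$ and on its orthogonal complement are
coprime modulo $p$. So $(E\cap S)\otimes\ZZ_p$ is an orthogonal summand of
$E\otimes\ZZ_p$, hence even unimodular. Since $dp^k$ is not a power of $p$, the
determinant of $\mu$ on $S$ is the square of a $p$-adic unit. Also $(\mu x,x)$ is
even on $E$. Thus $S$ and $S[\mu]$ carry even unimodular $\ZZ_p$-lattices of the
same rank and determinant. Such lattices are isometric, also for $p=2$
\cite[\S\S92, 93]{OM}.

\smallskip
(c) \emph{If $n$ is odd, then $V_{2n}$ is good at every prime.}
If $\zeta$ has order $2n$, then $-\zeta=\eta^2$ for some power $\eta$ of $\zeta$,
and $2-\zeta-\zeta^{-1}=(\eta+\eta^{-1})^2$. So on $V_{2n}$ the map $\mu$ is the
square of a polynomial in $B$, and that polynomial is an isometry
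$V_{2n}[\mu]\to V_{2n}$.

\smallskip
By (a), it suffices to show that $V'$ is good at each odd prime $p$. By (b), it
suffices to do this for each nonzero $V_n$ with $n=p^k>1$. By (a) again, we need
only show that such a $V_n$ is good at every prime $\ell\ne p$.

By (b), $\sum_{r\ge0}V_{n\ell^r}$ is good at $\ell$, and we wish to cancel the
terms with $r\ge1$. If such a term is nonzero, then
$\varphi(n)(1+\varphi(\ell^r))\le8$ by \refpp{even}. So either $\ell^r=2$, which is
covered by (c), or $n=3$ and $\ell^r=4$. It remains to show that $V_{12}$ is good
at $2$ when $V_3$ and $V_{12}$ are both nonzero.

If $V_4=0$, then $V_{12}$ is good at every odd prime by (b), hence at $2$ by (a).
Suppose that $V_4\ne0$. Then $V=V_3\perp V_4\perp V_{12}$, with dimensions $2,2,4$.
The orthogonal projection $\pi$ to $V_3$ satisfies $2\pi=B^3-3B$. For $x\in E$, the
integer $2(\pi x,\pi x)=(B(Bx),Bx)-3(Bx,x)$ is even. So the rank $2$ lattice
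$J:=E\cap V_3$, whose dual is $\pi E$, has the property that $J$ and $\sqrt2J^*$
are both even. Their determinants have product $4$. This is impossible, since an
even lattice of rank $2$ has determinant at least $3$.
\end{proof}

\section{About frames}

\begin{nota}\label{coords}
Let $\Omega:=\{1,\dots,8\}$. Given an orthonormal basis $e_1,\dots,e_8$ of $V$, put
$e_S:=\sum_{k\in S}e_k$ for $S\subseteq\Omega$, and $s:=\half e_\Omega$. The three
lattices strictly between $D_8$ and $D_8^*$ are $\ZZ^8$ and the two copies of $E_8$
\[
D_8^+:=D_8+\ZZ s,\qquad D_8^-:=D_8+\ZZ(s-e_1).
\]
The group $O(D_8)$ consists of the signed permutations. Those with an even number
of entries $-1$ preserve $D_8^+$ and $D_8^-$, and the others interchange them.
Cycles of length $1$ are counted among the cycles of a permutation. A cycle is
called \emph{odd} or \emph{even} according to its length.
\end{nota}

Let $x\in\half E\setminus E$ have integral norm. The group $O(E)$ is transitive on
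the $135$ cosets $x+E$ of this kind. Hence $x+E$ contains an orthonormal basis, for
which
\[
E=D_8^\pm,\qquad E+\ZZ x=D_8^*,\qquad \{v\in E\mid(v,x)\in\ZZ\}=D_8 .
\]
If $x$ has even norm, its coordinates lie in $\half+\ZZ$, and $D_8+\ZZ x$ is the
one of $D_8^\pm$ which differs from $E$.

\begin{de}
We call this basis the \emph{frame} of $x$. Its order and signs may be changed
freely. The frame is \emph{admissible} if $ax\in F$, equivalently if $aD_8^*\le F$.
\end{de}

\subsection{The matrix of $B$ in an admissible frame}

Fix an admissible frame. The matrix $B_{kl}=(ae_k,ae_l)-2\delta_{kl}$ is symmetric
and integral, with even diagonal. Its columns have norm at most $4$, and the column
sums $2(ae_k,as)-2$ are even. So a nonzero column has either a single nonzero entry
$\pm2$, or exactly two or four nonzero entries, which are $\pm1$ and lie off the
diagonal. Call the index $k$ \emph{quartic} if column $k$ has four nonzero entries.

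\begin{lem}\label{quartic}
If $k$ is quartic, then $B^2e_k=4e_k$, and $y:=e_k+\half Be_k$ is a root in
$Y\setminus E$.
\end{lem}

\begin{proof}
We have $(B^2e_k,e_k)=4$, and the eigenvalues of $B^2$ are at most $4$. So
$B^2e_k=4e_k$. Hence $y\in\ker(B-2)=W$ and $e_k-\half Be_k\in\ker(B+2)=\ker a$.
It follows that $2y=ay=2ae_k$, whence $y\in F$. One coordinate of $y$ is $1$, four
are $\pm\half$ and the rest are $0$. So $y$ is a root and $y\notin D_8^*$.
\end{proof}

\begin{lem}\label{cycles}
If no index is quartic, then $B=h+h^{-1}$ for a signed permutation $h\in O(E)$.
\end{lem}

\begin{proof}
If column $k$ has an entry $\pm2$, put $he_k:=\half Be_k$. The indices whose
columns have two nonzero entries form a graph, with an edge $kl$ when $B_{kl}\ne0$.
This graph is a disjoint union of circuits. Orient them, and put $he_k:=B_{kl}e_l$,
where $l$ follows $k$.

Let $n$ be the number of entries $-1$ of $h$ so far, and let $z$ be the number of
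zero columns of $B$. Then
\[
(as,as)=4+\tfrac14\sum_{k,l}B_{kl}=4+\half(8-z-2n)=8-(n+z/2).
\]
This is an even integer, so $z$ and $n+z/2$ are even. Split the zero columns into
pairs $\{k,l\}$ and put $he_k:=e_l$, $he_l:=-e_k$. Now $B=h+h^{-1}$. As $h$ has
$n+z/2$ entries $-1$, it preserves $E$.
\end{proof}

\subsection{Lattices attached to doubly even codes}

\begin{nota}\label{codes}
We view binary codewords as subsets of $\Omega$. Up to permutation, the doubly even
codes containing $\Omega$ are $\CC_1<\CC_2<\CC_3<\CC_4$, where $\CC_i$ is spanned
by the first $i$ of the words
\[
\Omega,\quad\{1,2,3,4\},\quad\{1,2,5,6\},\quad\{1,3,5,7\}.
\]
For $x\in\half\ZZ^8$, let $\bar x$ be the set of positions where $x$ is not
integral. Put
\[
R_i:=\{x\in\ZZ^8\mid(x,e_c)\in2\ZZ\text{ for all }c\in\CC_i\}.
\]
Then $R_i\le D_8$, $\det R_i=4^i$ and
$R_i^*=\{x\in\half\ZZ^8\mid\bar x\in\CC_i\}$. Let $\GG_i$ be the set of even
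lattices $\Gamma$ with $R_i+\ZZ s\le\Gamma$ and $\Gamma+\ZZ^8=R_i^*$.
\end{nota}

\begin{lem}\label{gamma}
(i) The set $\GG_i$ is nonempty. Each $\Gamma\in\GG_i$ is isometric to $E_8$ and
satisfies $\Gamma\cap\ZZ^8=\Gamma\cap D_8^-=R_i$.

(ii) We have $\GG_1=\{D_8^+\}$ and $|\GG_2|=1$. The group generated by
$\tau:=(57)(68)$ is transitive on $\GG_3$. The group of sign changes on words of
$\CC_4$ is transitive on $\GG_4$.
\end{lem}

\begin{proof}
Write $R:=R_i$.

(i) The norm modulo $2$ makes $R^*/R$ a nondegenerate quadratic space over $\FF_2$.
The subspace $D_8^-/R$ is totally singular of half the dimension, and it does not
contain the singular vector $s+R$. So it has a totally singular complement
containing $s+R$. The preimage $\Gamma$ of this complement is in $\GG_i$, because
$\Gamma+\ZZ^8$ contains $D_8^*$ and hence $D_8^-$.

For any $\Gamma\in\GG_i$ we have $|\Gamma:R|\ge2^i$, so $\Gamma$ is unimodular.
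Since $s\in\Gamma$, we have $\Gamma+D_8^-=\Gamma+\ZZ^8=R^*$. Now take duals.

(ii) Fix $\Gamma\in\GG_i$ and let $\Gamma'\in\GG_i$. For $c\in\CC_i$ choose
$y_c\in\Gamma$ and $y'_c\in\Gamma'$ with $\overline{y_c}=\overline{y'_c}=c$. They
are unique modulo $R$. Put $z_c:=y'_c-y_c\in\ZZ^8$. The bilinear form
\[
\beta(c,d):=(z_c,e_d)\equiv2(z_c,y_d)\pmod2
\]
on $\CC_i$ determines each $z_c$ modulo $R$, hence determines $\Gamma'$. Since
$s\in\Gamma\cap\Gamma'$, we have $\beta(\Omega,c)=\beta(c,\Omega)=0$. In particular
$z_c$ has even norm. Comparing the norms of $y_c$ and $y'_c$ now gives
$\beta(c,c)=0$. So $\beta$ is an alternating form on $\CC_i/\la\Omega\ra$, and
$|\GG_i|\le1,1,2,8$ for $i=1,2,3,4$.

Let $i=3$ and $c=\{1,2,3,4\}$. The first four coordinates of $y_c$ contribute an
odd integer to its norm, so the last four have odd sum. Hence the integer vector
$y_c-\tau y_c$ has odd coordinate sum on $\{1,2,5,6\}$, and it is not in $R$. Thus
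$\tau\Gamma$ is a second member of $\GG_3$.

Let $i=4$. The sign change $\varepsilon_d$ on $d\in\CC_4$ acts on $\GG_4$, since
$s-\varepsilon_ds=e_d\in R$. If $|d|=4$, choose $c\in\CC_4$ with $|c\cap d|=2$.
Then $y_c-\varepsilon_dy_c\equiv e_{c\cap d}\pmod{2\ZZ^8}$. This is not in $R$,
since $\CC_4$ is self-dual of minimum weight $4$. So
$\varepsilon_d\Gamma\ne\Gamma$, and the orbit of $\Gamma$ has at least $16/2=8$
members.
\end{proof}

From now on we fix some $\Gamma_i\in\GG_i$ for each $i$.

\begin{lem}\label{fixed}
Let $h$ be a permutation of $\Omega$ which stabilizes every word of $\CC_i$, and
let $W=\ker(h-1)$. Then $(1+h)R_i^*\le R_i$, so $P(D_8^-,\Gamma_i,h)$ is an integral
pair.

(i) Suppose that every nonzero word of $\CC_i$ contains an odd cycle of $h$. Then
every coset of $R_i$ in $R_i^*$ meets $W$, and the pair has defect $(i,i)$.

(ii) Suppose that $i=1$ and all cycles of $h$ are even. Then the pair has defect
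$(1,0)$.
\end{lem}

\begin{proof}
The lattice $R_i^*$ is spanned by the $e_k$ and the fixed vectors $\half e_c$,
$c\in\CC_i$. Their images under $1+h$ are $e_k+he_k$ and $e_c$, which lie in $R_i$.
By \refpp{gamma}(i), $X\cap Y=R_i\cap W$.

(i) The group $\ZZ^8/R_i$ is dual to $\CC_i$. By hypothesis, no nonzero word is
annihilated by all the fixed vectors $e_S$, where $S$ runs over the odd cycles. So
these vectors span $\ZZ^8/R_i$, and the first claim follows. Consequently
$X/(X\cap Y)\cong D_8^-/R_i$ and $Y/(X\cap Y)\cong\Gamma_i/R_i$.

(ii) Here $D_8^*\cap W=(\ZZ^8\cap W)+\ZZ s$ and $\ZZ^8\cap W\le D_8$. So
$X=D_8\cap W$ and $Y=X+\ZZ s$.
\end{proof}

\begin{lem}\label{three}
Let $\varepsilon$ be the sign change on one coordinate, and let $h$ be one of
\[
(15)(26)(37)(48),\qquad(1526)(37)(48),\qquad(152637)(48).
\]
Then $P(\varepsilon\Gamma_2,D_8^+,h)$ is an integral pair of defect $(2,0)$. No two
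of these three pairs are isometric.
\end{lem}

\begin{proof}
Both $\varepsilon\Gamma_2$ and $D_8^+=\varepsilon D_8^-$ lie in $R_2^*$, and their
intersection is $R_2$. Since $h$ interchanges $\{1,2,3,4\}$ with its complement,
$(1+h)R_2^*\le D_8+\ZZ s=D_8^+$. This gives integrality.

If $x\in R_2^*$ is fixed by $h$, then $\bar x$ is $\emptyset$ or $\Omega$. As all
cycles are even, $x\in D_8^+$. Hence $X=R_2\cap W\le Y$. The fixed vectors $s$ and
$e_4+e_8$ span $D_8^+/R_2$, so $|Y:X|=4$. Finally, $\dim W=4,3,2$ in the three
cases.
\end{proof}

\section{Reducing the cases}

We now show that each integral pair is an SDC pair or, up to order, one of the
pairs just constructed. Two facts about embeddings in $E_8$ are postponed to the
appendix.

\subsection{Defect $(0,0)$}

\begin{lem}\label{descent}
Let $h\in O(E)$, and let $P(E,F,h)$ be an integral pair of defect $(0,0)$ such that
$|F:E\cap F|=2^r$. Then it is an SDC pair.
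\end{lem}

\begin{proof}
We use induction on $r$. If $r=0$, then $F=E$. Otherwise take $z\in F\setminus E$
with $2z\in E$, and work in the frame of $z$. The lattices $E$ and
$F_1:=D_8+\ZZ z$ are $D_8^+$ and $D_8^-$ in some order, and $E\cap F\le D_8$. In
particular $(1+h)E\le D_8$ and $X=Y\le D_8$. The first inclusion shows that $h$
preserves $D_8$, so $h$ is a signed permutation.

\smallskip
{\bf Case 1:} some cycle of $h$ has an odd number of entries $-1$. Let $c$ act as
$h$ on the coordinates of this cycle and trivially on the others. Then $c$
interchanges $E$ and $F_1$. We have
\[
c^{-1}(1+h)=1+h',\qquad h':=hc^{-2}\in O(E),
\]
as one checks on the cycle and on its complement. By \refpp{basic}(ii), our pair is
isometric to $P(E,c^{-1}F,h')$. Moreover $|c^{-1}F:E\cap c^{-1}F|=|F:F_1\cap F|$.
This is a proper divisor of $2^r$, because $F_1$ contains both $E\cap F$ and $z$.
So induction applies.

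\smallskip
{\bf Case 2:} there is no such cycle. After changing signs in the frame, we may
assume that $h$ is a permutation. Then $s\in W$. Since $X=Y\le D_8$, the vector $s$
lies in neither $E$ nor $F$. Thus $E=D_8^-$. An odd cycle $S$ would give
$s-e_S\in X\setminus D_8$, so the cycle lengths $n_1,n_2,\dots$ are all even.

Let $s'$ have coordinates $\pm\half$ which alternate along each cycle. Then
$(1+h)s'=0$ and $E+\ZZ s'=D_8^*=\ZZ^8+\ZZ s'$. Hence
\[
I:=(1+h)E=(1+h)\ZZ^8\cong A_{n_1-1}\perp A_{n_2-1}\perp\cdots .
\]
By \refpp{parabolic}(i), the only even lattice in $\QQ I$ which properly contains
$I$ is $I+\ZZ s$. So $I$ is a direct summand of both $E$ and $F$. By
\refpp{parabolic}(ii), some isometry $F\to E$ fixes $I$ pointwise. Therefore
$P(E,F,h)$ is isometric to $P(E,E,h)$.
\end{proof}

\begin{thm}\label{zero}
An integral pair of defect $(0,0)$ is an SDC pair.
\end{thm}

\begin{proof}
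By \refpp{embed}, $L$ lies in an even unimodular lattice $U$ of rank $16$. By
\refpp{criterion} and symmetry, we may assume that $M$ is not a direct summand of
$U$. Take $x\in V\setminus E$ with $\sqrt2x\in U$. Since $U$ is even and contains
$M$ and $N$, we have $x\in\half E$, $(x,x)\in\ZZ$ and $ax\in F$. So the frame of
$x$ is admissible. It has no quartic index, by \refpp{quartic}. By \refpp{cycles}
and \refpp{normal}, our pair is isometric to some $P(E,F,h)$ with $h\in O(E)$.

Let $F'$ be the lattice in $V$ whose completion agrees with that of $F$ at $2$ and
with that of $E$ at all odd primes. It is even unimodular, it contains
$E\cap F\ge(1+h)E$, and $F'\cap W=X$. So $P(E,F',h)$ is an SDC pair by
\refpp{descent}. Now apply \refpp{odd}.
\end{proof}

\subsection{Nonzero defect}

\begin{lem}\label{root}
Suppose that the defect is $(i,j)$ with $i\ge1$. Then there is an admissible frame
in which $E=D_8^-$ and $s\in Y$.
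\end{lem}

\begin{proof}
Each $y\in Y\setminus E$ lies in $\half E$, has even norm and satisfies
$ay=2y\in F$. So its frame is admissible, and after sign changes
$y\in s+2\ZZ^8$. Then $s\notin E$, so $E=D_8^-$. If $y$ is a root, then $y=s$ and
we are done.

If the frame of $y$ has a quartic index, we start again with the root supplied by
\refpp{quartic}. If not, then $B=h+h^{-1}$ for a signed permutation $h$, by
\refpp{cycles}. Since $h$ fixes $y\in s+2\ZZ^8$, it has no entry $-1$, and so it
fixes $s$. Thus $v:=\half(y-s)\in\ZZ^8\cap W$, and $s=y-av\in Y$.
\end{proof}

For the rest of this section we fix such a frame. Note that $Bs=2s$, so every
column of $B$ has sum $2$.

\medskip
\noindent{\bf Frames with a quartic index}

\begin{prop}\label{caseB}
At most three isometry classes of pairs have a frame as in \refpp{root} with a
quartic index.
\end{prop}

\begin{proof}
A quartic column has three entries $1$ and one entry $-1$, and no other column has
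a negative entry. So there are quartic indices $k$, $l$ with
\[
Be_k=e_S-e_l,\qquad Be_l=e_T-e_k,
\]
where $S$ and $T$ are $3$-subsets of $\Omega\setminus\{k,l\}$. By \refpp{quartic},
$|S\cap T|=(B^2e_k,e_l)=0$. Hence $\Omega$ is the disjoint union of $\{k,l\}$, $S$
and $T$. The same lemma gives
\[
Be_S=3e_k+e_T,\qquad Be_T=3e_l+e_S .
\]
Every column has an entry $\pm1$, so the diagonal of $B$ is zero. The $S\times S$
and $T\times T$ blocks are symmetric $3\times3$ matrices with zero diagonal and
zero row sums, so they vanish.

Each row and column of the $S\times T$ block has sum $1$, and so is a rearrangement
of $(1,0,0)$ or of $(-1,1,1)$. If two rows are of the second kind, then so are all
columns. Up to the ordering of $S$ and of $T$, the block is therefore one of
\[
\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}-1&1&1\\1&0&0\\1&0&0\end{pmatrix},\qquad
\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix}.
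\]
Permutations preserve $D_8^-$, so there are at most three possibilities for $(E,B)$.

The roots $ae_1,\dots,ae_8$ have Gram matrix $2+B$, whose graph is connected. They
span an irreducible root lattice $J\le F$. It contains a copy of $D_4$, spanned by
$ae_k$ and the $ae_m$ with $m\in S$. Its rank is at most $7$, since $a$ annihilates
$e_k-\half Be_k$. If $(E,F',a')$ is a second triple with the same $B$, then by
\refpp{rigid}(ii) the isometry $ae_m\mapsto a'e_m$ extends from $J$ to an isometry
$F\to F'$. Thus $(E,B)$ determines the pair.
\end{proof}

\noindent{\bf Frames with no quartic index}

\begin{prop}\label{caseA}
Suppose that $i\ge1$, that $i\ge j$, and that a frame as in \refpp{root} has no
quartic index. Then the pair is isometric to $P(D_8^-,\Gamma_i,h)$, with $h$ as in
(i) or (ii) of \refpp{fixed}.
\end{prop}

\begin{proof}
By \refpp{cycles} and \refpp{normal}, we may assume that $F\le V$ and $a=1+h$ for a
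signed permutation $h$. As $h$ fixes $s$, it is a permutation. Admissibility gives
$(1+h)\ZZ^8\le F$.

\smallskip
{\bf Step 1: the code.} For $y\in Y$ we have $2(e_k,y)=(ae_k,y)\in\ZZ$. So
$Y\le\half\ZZ^8$. As $Y$ is even, $\{\bar y\mid y\in Y\}$ is a doubly even code,
and it contains $\bar s=\Omega$. Since $s\in Y$, we have $\ZZ^8+Y=E+Y$. Both
$\ZZ^8$ and $E$ have determinant $1$, so the code has $|E+Y:E|=2^i$ words. We may
assume that it is $\CC_i$. Put $R:=R_i$ and $\Gamma:=R+Y$. Then $R^*=E+Y$ and
$\Gamma\in\GG_i$. Since $h$ fixes $Y$ pointwise, it stabilizes every word.

Suppose that a word of weight $4$ is a union of even cycles. Then it supports a
vector $v\in R^*$, with four coordinates $\pm\half$, such that $hv=-v$. Write
$v=x+y$ with $x\in E$ and $y\in Y$. Since $(v,y)=0$, the norm $(x,x)=1+(y,y)$ is
odd, which is absurd. Thus $h$ falls under (i) or (ii) of \refpp{fixed}. We refer
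to these as cases (i) and (ii).

\smallskip
{\bf Step 2: $R\cap W\le F$.} In case (ii), $\ZZ^8\cap W\le(1+h)\ZZ^8\le F$. In
case (i), \refpp{fixed} gives $E=R+X$, so $R\cap W$ has index $2^i$ in $X$. It
contains $X\cap Y$, because $E\cap\Gamma=R$. But $X\cap Y$ has index $2^j\le2^i$ in
$X$. So $R\cap W=X\cap Y\le F$.

\smallskip
{\bf Step 3: $F$ contains $J:=\Gamma\cap(1+h)V$.} On a cycle of length $n$, the
cokernel of $1+h$ on $\ZZ^n$ is $\ZZ[t]/(t^n-1,t+1)$. It is torsion free if $n$ is
even. If $n$ is odd, it has order $2$ and is generated by the fixed vector
$(1,\dots,1)$. Hence $\ZZ^8\cap(1+h)V=(1+h)\ZZ^8+(\ZZ^8\cap W)$. Since
$(1+h)\ZZ^8\le R$ and $Y\le(1+h)V$, we get
\[
J=(1+h)\ZZ^8+(R\cap W)+Y\le F .
\]

{\bf Step 4: $J$ is rigid in the sense of \refpp{rigid}.} We have
$J=\ann_\Gamma(C)$, where $C:=\Gamma\cap\ker(1+h)$.

In case (i), a vector $x\in C$ vanishes on all odd cycles, so $\bar x=\emptyset$.
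Thus $x$ is an integral combination of the vectors $(1,-1,\dots,1,-1)$ supported on
the even cycles, and these vectors lie in $R$. So $C\cong\la n_1,\dots,n_r\ra$,
where $n_1,\dots,n_r$ are the even cycle lengths. Their sum is at most $6$, and
\refpp{rigid}(i) applies.

In case (ii), $Y\le D_8^+\cap W=(\ZZ^8\cap W)+\ZZ s$. So $J$ is spanned by the
roots $s$ and $e_k+he_k$. The latter all have inner product $1$ with $s$, and four
of them are pairwise orthogonal. Hence $J$ is an irreducible root lattice
containing $D_4$. Its rank is at most $7$, and \refpp{rigid}(ii) applies.

\smallskip
By Steps 3 and 4, some isometry $F\to\Gamma$ fixes $J$, and hence $(1+h)V$,
pointwise. So our pair is isometric to $P(D_8^-,\Gamma,h)$.

\smallskip
{\bf Step 5: we may take $\Gamma=\Gamma_i$.} For $i\le2$ there is no choice, by
\refpp{gamma}(ii). Let $i=3$. Then $h$ stabilizes each of $\{1,2\}$, $\{3,4\}$,
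$\{5,6\}$, $\{7,8\}$. By Step 1 it acts nontrivially on at most one of them, so
after reindexing $h$ is $1$ or $(12)$. Thus $h$ commutes with $\tau$. If $i=4$, the
code separates the coordinates, so $h=1$. In both cases, \refpp{gamma}(ii) gives an
isometry of $V$ which preserves $D_8^-$, commutes with $h$ and takes $\Gamma$ to
$\Gamma_i$.
\end{proof}

\section{How these cases account for all integral pairs}\label{final}

Theorem \ref{main1} follows from \refpp{zero} and the fact that diagonals are
direct summands of $E_8\perp E_8$. For Theorem \ref{main2}, it remains to separate
the conjugacy classes.

We use the following results of Carter \cite{Carter}; see also
\cite[Chapter 3 and Appendix B]{GP}. The group $O(E_8)$ is the Weyl group of type
$E_8$ and has $112$ classes. Call an element of a Weyl group \emph{elliptic} if it
fixes no nonzero vector in the span of the roots. In type $A_n$ there is one
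elliptic class. In each of the types $D_n$, $E_6$, $E_7$, $E_8$, distinct elliptic
classes have distinct characteristic polynomials.

\begin{lem}\label{inject}
Let $h,h'\in O(E_8)$. The pairs $P(E_8,E_8,h)$ and $P(E_8,E_8,h')$ are isometric if
and only if $h$ and $h'$ are conjugate.
\end{lem}

\begin{proof}
Conjugate elements give isometric pairs by \refpp{basic}(ii). Conversely, if the
pairs are isometric, their operators $B$ are conjugate under $O(E_8)$. So we may
assume that $h+h^{-1}=h'+h'^{-1}$. Then $h$ and $h'$ have the same fixed space $W$.
They also have the same characteristic polynomial, since its square is $\chi$.

The pointwise stabilizer of $W$ is a parabolic subgroup, and both $h$ and $h'$ are
elliptic in it. A subdiagram of the $E_8$ diagram has at most one component which
is not of type $A$. On each factor of type $A$, the components of $h$ and $h'$ are
conjugate. On the remaining factor, if there is one, they therefore have the same
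characteristic polynomial, and so they are conjugate there too.
\end{proof}

This proves Theorem \ref{main2}. In Table 1, the lattices $\Gamma_i$ are those of
\refpp{gamma}, and $\varepsilon$ is as in \refpp{three}. In every row, $M+N$ has
rank $16-\dim\ker(h-1)$.

\begin{center}
Table 1: {\bf The integral pairs $P(E,F,h)$ of defect $(i,j)$ with $i\ge j$}\\
\smallskip
\small
\begin{tabular}{|c|c|l|c|}
\hline
Defect & $E,\ F$ & $h$ & Number\\
\hline\hline
$(0,0)$ & $E_8,\ E_8$ & one from each class of $O(E_8)$ & 112\\
\hline
$(1,0)$ & $D_8^-,\ D_8^+$ & one of each cycle type with all cycles even & 5\\
\hline
$(1,1)$ & $D_8^-,\ D_8^+$ & one of each cycle type with an odd cycle & 17\\
\hline
$(2,0)$ & $\varepsilon\Gamma_2,\ D_8^+$ & $(15)(26)(37)(48)$, $(1526)(37)(48)$, & 3\\
 & & $(152637)(48)$ & \\
\hline
$(2,2)$ & $D_8^-,\ \Gamma_2$ & $1$, $(12)$, $(123)$, $(12)(56)$, & 6\\
 & & $(123)(56)$, $(123)(567)$ & \\
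\hline
$(3,3)$ & $D_8^-,\ \Gamma_3$ & $1$, $(12)$ & 2\\
\hline
$(4,4)$ & $D_8^-,\ \Gamma_4$ & $1$ & 1\\
\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{main3}]
The first row is Theorem \ref{main2}. The other entries are integral pairs with the
stated defects, by \refpp{fixed} and \refpp{three}. A pair determines $\chi$, hence
the characteristic polynomial of $h$, and for a permutation this determines the
cycle type. So no two entries are isometric.

Now take any pair with $i\ge j$ and $i\ge1$, and a frame as in \refpp{root}.
Suppose that no index is quartic. Then \refpp{caseA} applies. For $i=1$, all $22$
cycle types are listed. For $i=2$, the permutation $h$ acts on each of
$\{1,2,3,4\}$ and $\{5,6,7,8\}$ as the identity, a transposition or a $3$-cycle.
The automorphisms of $\CC_2$ preserve $D_8^-$ and the unique member of $\GG_2$, and
up to these there are the six listed choices. For $i=3,4$, the choices were found
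in Step 5 of \refpp{caseA}. So the pair is in the table, and its defect is not
$(2,0)$.

In particular, for each of the three pairs in \refpp{three}, a frame as in
\refpp{root} must have a quartic index. By \refpp{caseB}, no other pair has such a
frame. The table is therefore complete.

It has $112+5+17+3+6+2+1=146$ entries. Interchanging $M$ and $N$ gives $5+3$
further ordered pairs, of defects $(0,1)$ and $(0,2)$, for a total of $154$.
Finally, the interchange fixes each class with $i=j$. For SDC pairs this was noted
in the introduction. For the others it holds because $a^*a$ and $aa^*$ have the
same characteristic polynomial, so $\chi$ is unchanged.
\end{proof}

We end with three consequences. The first shows how the bijection of \cite{GLsdc}
sits inside Theorem \ref{main2}.

\begin{coro}\label{rootless}
Every integral pair with $M+N$ rootless is an SDC pair. Under the bijection of
\refpp{main2}, these pairs correspond to the classes of those $h$ for which
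$(h-1)E_8$ is rootless.
\end{coro}

\begin{proof}
If $i\ge1$, the frame of a vector in $Y\setminus E$ lies in $E+Y$, so $\sqrt2e_1$
is a root of $M+N$. By symmetry, a rootless pair has defect $(0,0)$. The second
statement is then \cite[Lemma 3.2]{GLsdc}, which says that the sum of an SDC pair
is rootless exactly when $(h-1)E_8$ is.
\end{proof}

\begin{coro}\label{orders}
The orders of $t_Mt_N$ for integral pairs $(M,N)$ are exactly the orders of the
elements of $O(E_8)$, namely $1,2,\dots,10,12,14,15,18,20,24,30$.
\end{coro}

\begin{proof}
For $P(E,F,h)$, the involutions on $V\perp V$ are
$t_M:(x,y)\mapsto(-h^{-1}y,-hx)$ and $t_N:(x,y)\mapsto(-y,-x)$, as in
\cite[Section 2]{GLsdc}. So $t_Mt_N=h^{-1}\oplus h$. Every $h$ in Table 1 preserves
a copy of $E_8$, and the first row contains all classes. The element orders can be
read from \cite{Carter}.
\end{proof}

\begin{coro}
Every endomorphism of the abelian group $E_8$ with operator norm less than $2$ is a
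sum of two elements of $O(E_8)$.
\end{coro}

\begin{proof}
By \refpp{basic}(iii), such a map $a$ comes from an integral pair, and $W=0$. By
\refpp{main1} and \refpp{basic}(ii), $a=\psi^{-1}(1+h)\phi$ with
$\phi,\psi,h\in O(E_8)$.
\end{proof}

\appendix

\section{Embeddings of some lattices in $E_8$}

The two lemmas below are routine consequences of gluing theory and of the
classification of root subsystems. Call a lattice \emph{rigid} if any two isometric
embeddings of it in $E_8$ differ by an element of $O(E_8)$.

\begin{lem}\label{rigid}
(i) Let $C$ be a direct summand of $E_8$ isometric to one of
\[
0,\ \la2\ra,\ \la4\ra,\ \la6\ra,\ \la2,2\ra,\ \la2,4\ra,\ \la2,2,2\ra,\ A_2,\ A_3,\ D_4 .
\]
Then $J:=\ann_{E_8}(C)$ is rigid.

(ii) An irreducible root lattice of rank at most $7$ which contains $D_4$ is rigid.
\end{lem}

\begin{proof}
(i) Each listed $C$ has the following properties.
\begin{enumerate}
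\item[(a)] No nonzero class of $C^*/C$ has even norm.
\item[(b)] Every automorphism of $C^*/C$ which preserves norms modulo $2$ is
induced by $O(C)$.
\item[(c)] Every even lattice with the same rank and discriminant group as $C$ is
isometric to $C$.
\end{enumerate}
Properties (a) and (b) are checked by listing the at most eight classes. For the
diagonal lattices, the automorphisms in (b) come from sign changes and from
permutations of equal entries. For $A_2$ and $A_3$ they are $\pm1$, and for $D_4$
they come from the diagram automorphisms. For (c) in the diagonal cases, such a
lattice is $\sqrt2$ times an integral lattice which has rank $1$, or rank $2$ and
determinant at most $2$, or rank $3$ and determinant $1$. These lattices are
diagonal. Also, $A_2$, $A_3$ and $D_4$ are the only even lattices with their ranks
and determinants \cite{CS}.

Now $J^*/J\cong C^*/C$, with norms negated. By (a), the image of any embedding
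$\iota:J\to E_8$ is a direct summand. Let $C'$ be its annihilator. The two gluings
give an isomorphism $C^*/C\to C'^*/C'$ which preserves norms modulo $2$. By (b) and
(c), it is induced by an isometry $\kappa:C\to C'$. Then $\iota\oplus\kappa$
respects the gluings, so it extends to an isometry of $E_8$.

(ii) The lattices in question are $D_4$, $D_5$, $D_6$, $D_7$, $E_6$ and $E_7$. They
occur in (i) for $C\cong D_4$, $A_3$, $\la2,2\ra$, $\la4\ra$, $A_2$ and $\la2\ra$,
respectively.
\end{proof}

\begin{lem}\label{parabolic}
Let $I=A_{n_1-1}\perp A_{n_2-1}\perp\cdots$, where the $n_k$ are positive even
integers with sum $8$.

(i) Exactly one even lattice in $\QQ I$ properly contains $I$.

(ii) Any two isometric embeddings of $I$ as a direct summand of $E_8$ differ by an
element of $O(E_8)$.
\end{lem}

\begin{proof}
The five cases are $A_1^4$, $A_3\perp A_1^2$, $A_3^2$, $A_5\perp A_1$ and $A_7$.

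(i) The classes of $A_{n-1}^*/A_{n-1}$ have norms $m(n-m)/n$ modulo $2$, for
$0\le m<n$. In each of the five cases, the only nonzero class of $I^*/I$ with even
norm is the one with $m=n_k/2$ in every component.

(ii) A root sublattice which is a direct summand is spanned by a parabolic
subsystem. Isomorphic parabolic subsystems of $E_8$ are conjugate under the Weyl
group \cite{Dynkin,Oshima}. So it suffices to find one such embedding for which
every isometry of $I$ extends.

Split $\Omega$ into blocks of sizes $n_k$. Realize $I$ in $D_8^-$ as the set of
integer vectors with sum $0$ on each block. The class found in (i) contains a
vector with four coordinates $\half$ and four coordinates $-\half$. This vector is
not in $D_8^-$, so $I$ is a direct summand. The group $O(I)$ is generated by
permutations of coordinates and by the negations of single blocks. All of these
preserve $D_8^-$, because the blocks have even size.
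\end{proof}

\end{document}
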